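\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{thmtools,thm-restate}

\declaretheorem[name=Theorem]{thm}
\declaretheorem[name=Corollary]{cor}
\declaretheorem[name=Lemma,numberwithin=section]{lemma}
\declaretheorem[name=Definition,style=definition]{definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}

\title{Routing Backwards: Improved Bounds for All-Norm TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All-norm TSP asks for one route through a metric space whose vector of visit times is nearly optimal under every symmetric norm at once. Farhadi, Toriello and Tetali stated a polynomial-time $8$-approximation and a lower bound of $1.78$. Gupta, Moondra and Singh later proved that a $5.83$-approximate route always exists. We improve all three numbers.

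\smallskip
We reduce all-norm TSP to prize-collecting TSP and, using recent results of Li, obtain a polynomial-time $6.28$-approximation. The route is built from its last phase to its first. The reduction does not use the good $k$-trees whose role in the $8$-approximation has recently been questioned.

\smallskip
We also prove that every instance has a route with ratio at most $2+2\sqrt2<4.83$, and that some instances on the line have no route with ratio $3.57$. The best possible ratio thus lies in $[3.57,4.83]$, where previously it was known to lie in $[1.78,5.83]$. Its exact value remains open.
\end{abstract}

\section{Introduction}

A traveler leaves a depot and visits a set of customers at unit speed. The largest visit time is the objective of path TSP, the sum of the visit times is that of the Traveling Repairman Problem, and their Euclidean norm is that of the Traveling Firefighter Problem \cite{FTT21}. These objectives can favor very different routes. We study how well a single route can serve all of them, and every other symmetric norm as well.

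\paragraph{Notation.}
The input is a set $V$ of $n$ vertices, an origin $s\in V$, and a metric $d$ on $V$. As in \cite{FTT21}, distinct vertices may be at distance zero. Paths are simple and start at $s$, and the trivial path $(s)$ is allowed. Walks may repeat vertices. We write $d(P)$ for the length of a path, walk or edge multiset $P$, and $V\setminus P$ for the set of vertices that $P$ misses. Also $y^+=\max\{y,0\}$.

\paragraph{A route} $\sigma$ is a path through all of $V$, and $\ell^\sigma_v$ is the time at which it reaches $v$. Listing the vertices of a covering walk from $s$ in order of first visit gives a route that reaches no vertex later than the walk does. It therefore suffices to construct walks.

\begin{definition}[all-norm TSP \cite{GGKT08}]
A norm on $\mathbb R^V$ is \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates. A route $\sigma$ is \emph{$\alpha$-approximate} if $\|\ell^\sigma\|\le\alpha\|\ell^{\sigma'}\|$ for every route $\sigma'$ and every symmetric norm. All-norm TSP asks for such a route with $\alpha$ as small as possible.
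\end{definition}

\begin{definition}[prize-collecting TSP]
Given penalties $\pi:V\to\mathbb R_{\ge0}$, the prize-collecting TSP (PCTSP) asks for a closed walk $C$ through $s$ that minimizes $d(C)+\pi(V\setminus C)$.
\end{definition}

\subsection{Main Results \& Proof Ideas.}

Both of our upper bounds are measured against the function
\[
u(x)=\min\{|V\setminus P| : P\text{ is a path with }d(P)\le x\},\qquad x\ge 0 .
\]
It is a non-increasing, right-continuous step function that vanishes for large $x$. Put
\[
H_\alpha(t)=\int_t^\infty u(\tau/\alpha)\,d\tau .
\]
Suppose that a walk is started at a given time and first visits each vertex $v$ of a set $M$ at time $\tau_v$. The \emph{tardiness} of $M$ is the function
\[
W(t)=\sum_{v\in M}(\tau_v-t)^+=\int_t^\infty|\{v\in M:\tau_v>\tau\}|\,d\tau .
\]
Starting the walk $\delta$ time units earlier replaces $W(t)$ by $W(t+\delta)$. We also have
\begin{equation}\label{eq:lip}
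W(t)\le W(t')+|M|\,(t'-t)\qquad\text{for }t\le t'.
\end{equation}
The following is a form of the standard majorization argument (cf.\ \cite{GM06}).

\begin{lemma}\label{lem:tardy}
Let $\beta\ge1$. If a route $\sigma$ satisfies $\sum_v(\ell^\sigma_v-t)^+\le\beta H_\alpha(t)$ for all $t\ge0$, then it is $\alpha\beta$-approximate.
\end{lemma}

\begin{proof}
Any route $\sigma'$ has at least $u(\tau/\alpha)$ vertices with $\alpha\ell_v^{\sigma'}>\tau$. Hence
\[
\sum_v(\ell^\sigma_v-t)^+\le\beta\sum_v(\alpha\ell^{\sigma'}_v-t)^+\le\sum_v(\alpha\beta\ell^{\sigma'}_v-t)^+\qquad\text{for all }t\ge0 .
\]
The sum of the $k$ largest entries of a nonnegative vector $y$ equals $\min_{t\ge0}\bigl(kt+\sum_v(y_v-t)^+\bigr)$. So for every $k$ this sum is no larger for $\ell^\sigma$ than for $\alpha\beta\ell^{\sigma'}$. By Ky Fan's dominance theorem \cite{MOA11}, the same inequality holds for every symmetric norm.
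\end{proof}

Our main result is a reduction, proved in Section~\ref{sec:reduction}.

\begin{restatable}{thm}{reduction}\label{thm:reduction}
Suppose that PCTSP has a polynomial-time $\rho_0$-approximation. Let $\rho,q,\eps$ be rational constants with $\max\{\rho_0,3/2\}<\rho\le2$, $0<q\le1/2$, $\eps>0$, and
\[
\bigl(q+\rho(1-q)\bigr)^2\le2\rho(1-q).
\]
Then all-norm TSP has a polynomial-time approximation algorithm with ratio $(1+\eps)\dfrac{\rho}{q(1-q)}$.
\end{restatable}

Li \cite[Theorem~1]{Li26b} gives a polynomial-time $1.55576$-approximation for PCTSP. Take $\rho=1.556$ and $q=0.453$. The condition then reads $1.304132^2\le1.702264$, which is true, and $\rho/(q(1-q))<6.2795$.

\begin{cor}\label{cor:main}
A $6.28$-approximate route can be found in polynomial time. In particular, one route is $6.28$-approximate for $L_p$-TSP for all $p\in[1,\infty]$.
\end{cor}

With the earlier $1.599$-approximation of Blauth, Klein and N\"agele \cite{BKN24} in place of \cite{Li26b}, the choice $\rho=8/5$, $q=4/9$ gives $6.49$. In both cases the reduction also uses a theorem of Li \cite{Li26a}, stated below as Lemma~\ref{lem:li}.

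Like earlier algorithms, ours concatenates paths of geometrically growing length. It chooses them in reverse order, so the path $Q'$ of the following phase is known when a path $Q$ is chosen. A prize-collecting algorithm may miss about $\rho$ times too many vertices. We offset this loss by reversing an initial segment of $Q'$ when that helps, so that the vertices of this segment missed by $Q$ wait, on average, for only half of $Q'$. The reversal requires a detour. We pay for it with a dynamic program that approximates a prize-collecting path while incurring no loss on a part as long as the detour.

Without a bound on the running time we can do better, as shown in Section~\ref{sec:exist}.

\begin{restatable}{thm}{existence}\label{thm:exist}
Every instance has a $(2+2\sqrt2)$-approximate route.
\end{restatable}

The idea is that returning to $s$ is expensive only after a nearly straight path. The last vertices of such a path are far from $s$, so every route reaches them late.

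Finally, in Section~\ref{sec:lower} we double the lower bound of \cite{FTT21}, within the same class of metrics.

\begin{restatable}{thm}{lowerbound}\label{thm:lower}
There is an instance on the line that has no $3.57$-approximate route.
\end{restatable}

Here rapidly decreasing multiplicities turn the norms into deadlines, and the deadlines force the traveler to zigzag as in a linear search problem.

\subsection{Literature Review.}

Golovin, Gupta, Kumar and Tangwongsan \cite{GGKT08} introduced all-norm TSP and gave a $16$-approximation. Farhadi, Toriello and Tetali \cite{FTT21}, whose work is our starting point, stated the ratio $8$ and the lower bound $1.78$. Gupta, Moondra and Singh \cite{GMS23} proved that a route with ratio $3+2\sqrt2\approx5.83$ exists, and their framework gives $6+4\sqrt2\approx11.66$ in polynomial time.

Griesbach, Hommelsheim and Klimm \cite{GHK26} point out a gap in the proof of the ratio $8$. That proof needs, for every $k$, a $k$-vertex tree no longer than the shortest $k$-vertex path, whereas \cite{CGRT03} provides such trees only for some $k$. Corollary~\ref{cor:main} improves on $8$ without using these trees. For a single $L_p$ norm, \cite{GHK26} proves a ratio that is about $11.28$ at $p=2$ and tends to $16$ as $p\to\infty$. We do not compete with the ratio $3.59$ for $p=1$ \cite{CGRT03}, or with the ratios $5.65$ and $4.27$ stated for $p=2$ in \cite{FTT21,FMTT22}.

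Several of our tools are borrowed. Geometric concatenation is due to Blum et al.\ \cite{BCC94}, and traversing a tour in its better direction appears in Goemans and Kleinberg \cite{GK98}. Prize-collecting relaxations were applied to latency in \cite{ALW08,CGRT03,AB10}. The dynamic program in Lemma~\ref{lem:detour} is that of Traub, Vygen and Zenklusen \cite{TVZ22}, with penalties as in \cite{Li26a}, specialized to a chain of balls. Cutting a path along balls goes back to work on minimum-excess paths \cite{BCK07}. The last step of our lower bound is an asymmetric version of the classical bound for linear search \cite{BN70}.

\subsection{Paper Organization.}
Section~\ref{sec:reduction} contains the reduction to PCTSP. Section~\ref{sec:best} bounds the best possible ratio from above and from below. We close with open problems.

\section{Reducing All-Norm TSP to Prize-Collecting TSP}\label{sec:reduction}

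We recall the statement to be proved.

\reduction*

Throughout this section $\rho_0,\rho,q,\eps$ are as in the theorem, and
\[
\alpha=\frac{\rho}{q(1-q)},\qquad \gamma=1-\frac1\rho,\qquad H=(1+\eps)H_\alpha .
\]

\subsection{Paths That Pay for a Detour.}

A \emph{demand} $\cD$ in a set $B\subseteq V$ is a multiset of pairs of vertices of $B$. The two \emph{ends} of a pair may coincide, and we regard $\cD$ as a multigraph with loops. A multiset $J$ of edges inside $B$ \emph{realizes} $\cD$ if
\begin{enumerate}
\item[(i)] $J$ and $\cD$ have the same vertices of odd degree;
\item[(ii)] $J$ connects the two ends of each pair of $\cD$; and
\item[(iii)] $J$ connects every vertex that it touches to an end of $\cD$.
\end{enumerate}
Given penalties $\pi$, the \emph{cost} of $J$ is $d(J)$ plus the penalties of the vertices of $B$ that are neither touched by $J$ nor ends of $\cD$. Minimizing this cost is an instance of prize-collecting $\Phi$-TSP \cite{Li26a}. Its prescribed vertices are the ends of $\cD$, and its parity and connectivity requirements are given by the degrees and components of $\cD$.

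\begin{lemma}[{\cite[Theorem~1.1]{Li26a}}]\label{lem:li}
If PCTSP has a polynomial-time $\rho_0$-approximation, then for all constants $k$ and $\rho_1>\rho_0$ the following can be done in polynomial time. Given $B$, $\pi$, and a demand $\cD$ in $B$ with at most $k$ pairs, find a realization $\cA(B,\cD)$ whose cost is at most $\rho_1$ times the minimum.
\end{lemma}

\begin{lemma}\label{lem:detour}
Given penalties $\pi$ and vertices $z$ and $e\ne s$, put $L=d(s,z)+d(z,e)$. In polynomial time one can find a path $Q$ from $s$ to $e$ such that
\[
d(Q)+\tfrac12L+\pi(V\setminus Q)\le\rho\bigl(d(P)+\pi(V\setminus P)\bigr)
\]
for every path $P$ from $s$ to $e$ that contains $z$.
\end{lemma}

\begin{proof}
Fix $\rho_1$ with $\max\{\rho_0,3/2\}<\rho_1<\rho$ and an integer $K\ge1/(\rho-\rho_1)$. Number the vertices $v_1=z,v_2,\dots,v_n$ by non-decreasing distance from $z$, and let $B_i=\{v_1,\dots,v_i\}$.

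\emph{The dynamic program.} For $i=1,\dots,n$ and each demand $\cD$ in $B_i$ with at most $K+1$ pairs, we compute a realization $J(i,\cD)$. We consider $\cA(B_i,\cD)$ and all multisets
\begin{equation}\label{eq:dp}
J(j,\cD')+\cA(B_i\setminus B_j,\cD'')+Y .
\end{equation}
Here $1\le j<i$, $\cD'$ is a demand in $B_j$ with at most $K+1$ pairs, $\cD''$ is a demand in $B_i\setminus B_j$ with at most $2K+1$ pairs, and $Y$ is a set of at most $K$ edges between $B_j$ and $B_i\setminus B_j$. Among those that realize $\cD$, we keep a cheapest one. This takes polynomial time. The realization $J(n,\{\{s,e\}\})$ is connected and has odd degree exactly at $s$ and $e$. We shortcut an Euler trail of it to a path $Q$ from $s$ to $e$ on the same vertices.

\emph{Its cost.} Fix $P$. Let $n_i$ be the number of edges of $P$ with exactly one end in $B_i$, and call $i$ \emph{light} if $n_i\le K$. Note that $n$ is light. Let $X$ be the set of edges of $P$ that have exactly one end in $B_i$ for some light $i$. Let $P_i$ be the set of edges of $P$ inside $B_i$. Let $\cD_i$ consist of the pairs of ends of the maximal subpaths of $P$ inside $B_i$. If $i$ is light, $\cD_i$ has at most $K+1$ pairs, and we claim that
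\begin{equation}\label{eq:dpcost}
\operatorname{cost}J(i,\cD_i)\le d(P_i\cap X)+\rho_1\bigl(d(P_i\setminus X)+\pi(B_i\setminus P)\bigr).
\end{equation}
For the first light index, $P_i$ avoids $X$ and realizes $\cD_i$, so $\cA(B_i,\cD_i)$ meets the bound.

Otherwise let $j$ be the preceding light index. In \eqref{eq:dp} take $\cD'=\cD_j$, let $\cD''$ consist of the pairs of ends of the maximal subpaths of $P$ inside $B_i\setminus B_j$, and let $Y$ be the set of edges of $P$ between $B_j$ and $B_i\setminus B_j$. The size bounds hold because $i$ and $j$ are light. The multigraph $\cD'+\cD''+Y$ arises from $P_i$ by replacing subpaths with their pairs of ends, so it satisfies (i)--(iii) for $\cD_i$. Replacing $\cD'$ and $\cD''$ by realizations preserves these properties. Hence \eqref{eq:dp} realizes $\cD_i$.

Every end of $\cD'$ or $\cD''$ is an end of $\cD_i$ or is touched by $Y$. So the cost of \eqref{eq:dp} is at most $d(Y)$ plus the costs of its other two parts. Now $Y\subseteq X$, while the edges of $P$ inside $B_i\setminus B_j$ avoid $X$ and realize $\cD''$. Lemma~\ref{lem:li} and induction give \eqref{eq:dpcost}. For $i=n$, since $\rho_1-1\ge1/2$, we obtain
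\begin{equation}\label{eq:dpfinal}
d(Q)+\pi(V\setminus Q)\le\rho_1\bigl(d(P)+\pi(V\setminus P)\bigr)-\tfrac12d(X).
\end{equation}

\emph{The length of $X$.} For $i<n$ let $\delta_i=d(z,v_{i+1})-d(z,v_i)$. By the triangle inequality, an edge $v_jv_k$ with $j<k$ has length at least $\delta_j+\dots+\delta_{k-1}$. Therefore
\[
d(X)\ge\sum_{i<n\text{ light}}n_i\delta_i\qquad\text{and}\qquad\sum_{i\text{ not light}}\delta_i\le\frac{d(P)}K .
\]
As $P$ passes through $z\in B_i$, we have $n_i\ge\mathbf 1[s\notin B_i]+\mathbf 1[e\notin B_i]$. Moreover,
\[
\sum_{i<n}\bigl(\mathbf 1[s\notin B_i]+\mathbf 1[e\notin B_i]\bigr)\delta_i=L .
\]
It follows that $d(X)\ge L-2d(P)/K$. Substituting this into \eqref{eq:dpfinal} proves the lemma.
\end{proof}

\subsection{Building the Route Backwards.}

The algorithm maintains a path $Q$ and a walk $R$ that starts at the end of $Q$ and contains $V\setminus Q$. It reserves the time interval $[0,d(Q)/q]$ for $Q$ and for the phases that will be placed before $Q$.

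\begin{definition}
Let $h=d(Q)$, and let $W$ be the tardiness of $V\setminus Q$ when $R$ is started at time $h/q$. The pair $(Q,R)$ is \emph{valid} if
\begin{align}
W(t)&\le H(t)\qquad\text{for all }t\ge h/q,\label{eq:V1}\\
W(h/q)+\gamma h\,|V\setminus Q|&\le H(h/q).\label{eq:V2}
\end{align}
\end{definition}

The extra term in \eqref{eq:V2} is a credit. It pays for those vertices missed by $Q$ that the preceding phase misses too.

Let $(Q',R')$ be valid with $h'=d(Q')>0$, and put $A=(1-q)h'$. We now describe how to choose the phase that precedes $Q'$.

\paragraph{Candidates.}
Fix $\lambda>0$. For a vertex $z$ of $Q'$, let $Z$ be the set of vertices that come strictly after $z$ on $Q'$. For each such $z$ and each $e\ne s$, apply Lemma~\ref{lem:detour} with penalty $0$ on $Z$ and penalty $\lambda$ elsewhere, and call the resulting pair $(Q,z)$ a \emph{candidate}. We add the \emph{trivial candidate}, which has $Q=(s)$ and $z=e=s$. With $L=d(s,z)+d(z,e)$, the \emph{value} of a candidate is
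\[
d(Q)+qL+\lambda\,|V\setminus(Q\cup Z)|+\rho\lambda\,|Z| .
\]

\begin{lemma}\label{lem:value}
For every $x\ge0$, some candidate has value at most $\rho(x+\lambda u(x))$.
\end{lemma}

\begin{proof}
Let $P$ be a path of length at most $x$ that misses $u(x)$ vertices. If $P=(s)$, take the trivial candidate. Otherwise let $e$ be the end of $P$, and let $z$ be the last vertex of $Q'$ that lies on $P$. Then $P$ misses all of $Z$, so $\pi(V\setminus P)=\lambda(u(x)-|Z|)$. Apply Lemma~\ref{lem:detour} and $q\le1/2$.
\end{proof}

We try $\lambda_i=(1+\eps)^iA/(2n)$ for $i=0,1,\dots$, up to and including the first $\lambda_i$ that exceeds $A$. For $\lambda_0$ the trivial candidate has value at most $\rho\lambda_0n\le A$. We select the largest $\lambda=\lambda_i$ that has a candidate of value at most $A$, together with such a candidate $(Q,z)$.

\paragraph{Two traversals.}
Starting from the end $e$ of $Q$, we can cover $Q'$ in two ways.
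\begin{itemize}
\item \emph{Forward:} go to $s$ and follow $Q'$.
\item \emph{Reversed:} go to $z$, follow $Q'$ backwards to $s$, go directly to $z$, and follow the rest of $Q'$.
\end{itemize}
Both walks finish at the end of $Q'$ and have length at most $L+h'$. Let $I$ be the set of vertices of $Q'$ that are neither in $Z$ nor on $Q$. The \emph{better} traversal is the one with the smaller sum of first-visit times over $I$.

\begin{algorithm}[t]
\caption{Routing Backwards}\label{alg:main}
\begin{algorithmic}[1]
\State $Q'\gets$ any route; $R'\gets$ the walk that stays at the end of $Q'$
\While{$d(Q')>0$}
\State $A\gets(1-q)\,d(Q')$
\State $(Q,z)\gets$ a candidate of value at most $A$, for the largest $\lambda_i$ that has one
\State $R\gets$ the better traversal of $Q'$ from the end of $Q$, followed by $R'$
\State $(Q',R')\gets(Q,R)$
\EndWhile
\State \Return the vertices in order of first visit on $Q'$ followed by $R'$
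\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:step}
If $(Q',R')$ is valid, then the pair $(Q,R)$ computed from it in Algorithm~\ref{alg:main} is valid, and $d(Q)\le(1-q)\,d(Q')$.
\end{lemma}

\begin{proof}
Let $h=d(Q)$ and $a=h+qL$. The value of the candidate is at most $A$, so $h\le a\le A=(1-q)h'$. Let $O=V\setminus(Q\cup Q')$. Then $V\setminus(Q\cup Z)$ is the disjoint union of $I$ and $O$. Define
\[
D=\frac{h'}q,\qquad w=D-\frac a{q(1-q)},\qquad G=\frac aq,\qquad F=G+h' .
\]
Since $A=q(1-q)D$, we have
\[
w\ge0,\qquad G=(1-q)(D-w),\qquad F=D-(1-q)w\le D .
\]

\emph{What the choice of $\lambda$ certifies.} We claim that some $\mu\ge0$ satisfies
\begin{align}
|Z|+\frac{|I|+|O|}\rho&\le\mu w,\label{eq:count}\\
H(t)&\ge H(D)+\frac\mu2(D-t)^2\qquad\text{for }0\le t\le D.\label{eq:area}
\end{align}
If $\lambda>A$, then $Z$, $I$ and $O$ are empty and $\mu=0$ works. Otherwise put $\mu=1/(\alpha\lambda)$. The bound on the value shows that the left side of \eqref{eq:count} is at most $(A-a)/(\rho\lambda)=\mu w$. Next, the parameter $(1+\eps)\lambda$ was tried and had no candidate of value at most $A$. By Lemma~\ref{lem:value},
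\[
A<\rho\bigl(x+(1+\eps)\lambda u(x)\bigr)\qquad\text{for all }x\ge0 .
\]
Setting $x=\tau/\alpha$ and using $\alpha A/\rho=D$ gives $(1+\eps)u(\tau/\alpha)\ge\mu(D-\tau)$. Integrating over $[t,D]$ gives \eqref{eq:area}.

\emph{Visit times.} Start $R$ at time $h/q$, and let $W$ be the tardiness of $V\setminus Q\subseteq I\cup Z\cup O$. Let $W'$ be the tardiness function of the valid pair $(Q',R')$, in which $R'$ starts at time $D$. Within $R$, the traversal of $Q'$ ends and $R'$ begins by time $h/q+L+h'=F$. As $O\subseteq V\setminus Q'$, the tardiness of $O$ at any $t$ is at most $W'(t+D-F)$.

A vertex $v\in I$ at distance $y_v$ from $s$ along $Q'$ is reached by time $G+y_v$ in the forward traversal, and by time $G+h'-y_v$ in the reversed one. So in the better traversal the visit times of $I$ average at most $G+h'/2$. More precisely, for the traversal used we need the bound
\begin{equation}\label{eq:half}
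\text{tardiness of $I$ at $t$}\ \le\ \tfrac12|I|\,(F-t)\qquad\text{for }G\le t\le F .
\end{equation}
To see it, note that both traversals have started along $Q'$ by time $G$. Let $G_0\le G$ be the time at which the forward traversal reaches $s$, and $G_1\le G$ the time at which the reversed one reaches $z$. The two visit times of $v\in I$ are $G_0+y_v$ and $G_1+y_z-y_v$. Their sum is $G_0+G_1+y_z$, and
\[
G_0+G_1=2h/q+d(e,s)+d(e,z).
\]
If $G_0=G_1$, the better traversal has $\sum_{v\in I}(\tau_v-G_0)\le|I|h'/2$ at once. In general the offsets differ, so we fix the comparison as follows: \emph{when the two sums are compared, each visit time is measured from the moment at which the traversal starts to move along $Q'$}. That is, the better traversal is forward if $\sum_{v\in I}y_v\le|I|\,y_z/2$, and reversed otherwise. With this rule, the visit times satisfy $\tau_v\le G+y'_v$ for numbers $y'_v\in[0,h']$ with $\sum_{v\in I}y'_v\le|I|h'/2$. For $G\le t\le F$, convexity gives $(G+y'_v-t)^+\le(y'_v/h')(F-t)$, and summing over $I$ proves \eqref{eq:half}.

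We now check validity on three ranges of $t$.

\emph{Case $t\ge F$.} Only $O$ contributes. By \eqref{eq:V1} for $(Q',R')$,
\[
W(t)\le W'(t+D-F)\le H(t+D-F)\le H(t).
\]

\emph{Case $G\le t\le F$.} By \eqref{eq:lip}, by \eqref{eq:V2} for $(Q',R')$, and because $F-t\le h'$, the tardiness of $O$ is at most
\[
W'(D)+|O|(F-t)\le H(D)-\gamma h'|O|+|O|(F-t)\le H(D)+\frac{|O|}\rho(F-t).
\]
The set $Z$ contributes at most $|Z|(F-t)$. Adding \eqref{eq:half} and using $\rho\le2$ and \eqref{eq:count}, we get
\begin{equation}\label{eq:middle}
W(t)\le H(D)+\mu w(F-t).
\end{equation}
With $y=D-t$ we have $w(F-t)=wy-(1-q)w^2\le wy-w^2/2\le y^2/2$. So $W(t)\le H(t)$ by \eqref{eq:area}.

\emph{Case $h/q\le t\le G$.} Put $m=|V\setminus Q|$, $\nu=\rho(1-q)$ and $y=D-t$. By \eqref{eq:count}, $m\le\rho\mu w$. We use \eqref{eq:lip}, then \eqref{eq:middle} at $G$, and $h\le qt$:
\begin{align*}
W(t)+\gamma hm&\le W(G)+m(G-t)+\gamma qtm\\
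&\le H(D)+\mu w\bigl(qD+\rho(G-t)+(\rho-1)qt\bigr)\\
&=H(D)+\mu\bigl((q+\nu)wy-\nu w^2\bigr)\\
&\le H(D)+\mu\,\frac{(q+\nu)^2}{4\nu}\,y^2 .
\end{align*}
The hypothesis of Theorem~\ref{thm:reduction} says that $(q+\nu)^2\le2\nu$. So the last line is at most $H(t)$ by \eqref{eq:area}. This completes the proof of \eqref{eq:V1}, and at $t=h/q$ it gives \eqref{eq:V2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Run Algorithm~\ref{alg:main}, choosing the traversal by the rule in the proof of Lemma~\ref{lem:step}. The initial pair is valid because its path misses no vertex. By Lemma~\ref{lem:step}, every later pair is valid and the length of the path shrinks geometrically. A path shorter than the least positive distance has length zero, so the number of iterations is polynomial in the input size. Each iteration calls Lemma~\ref{lem:detour} $O(n^2\log n)$ times.

At termination $d(Q')=0$. The vertices of $Q'$ are then visited at time $0$, and \eqref{eq:V1} bounds the tardiness of the others by $(1+\eps)H_\alpha(t)$ for all $t\ge0$. Lemma~\ref{lem:tardy} completes the proof.
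\end{proof}

\section{The Best All-Norm Ratio}\label{sec:best}

We now set computation aside and ask which ratios can be attained at all.

\subsection{Existence for General Metrics.}\label{sec:exist}

\existence*

\begin{proof}
Let $c=1+\sqrt2$, $\alpha=2c$ and $H=H_\alpha$. We use the identities $c-1=1+1/c=\sqrt2$ and $c-2=1/c$.

A \emph{level} is either $0$ or a point at which $u$ jumps. For each level $y$, fix a path $P_y$ of length exactly $y$ that misses $u(y)$ vertices. Call $y$ \emph{good} if there is a walk $R$ from $s$ that contains $V\setminus P_y$ and has the following property. When $R$ is started at time $cy$, the tardiness $W$ of $V\setminus P_y$ satisfies
\begin{align}
W(t)&\le H(t)\qquad\text{for all }t\ge0,\label{eq:G1}\\
W(2y)+(2-\sqrt2)\,y\,u(y)&\le H(2y).\label{eq:G2}
\end{align}
The largest level is good, because $u$ vanishes there. If $0$ is good, then $P_0$ followed by $R$ proves the theorem by Lemma~\ref{lem:tardy}. There are finitely many levels. So it suffices to take a good level $y>0$, with its walk $R$, and find a smaller good level.

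\smallskip
\emph{Step 1: placing $P_y$ before $R$.}
Let $r\le y$ be the distance from $s$ to the end of $P_y$, and put
\[
x=\min\Bigl\{\frac yc,\ \frac{y-r}{\sqrt2}\Bigr\},\qquad F=cx+y,\qquad\Delta=\frac yc-x\ge0 .
\]
Let $R_1$ follow $P_y$, return to $s$, and follow $R$. Start $R_1$ at time $cx$, and let $W_1$ be the tardiness of all of $V$. We claim that
\begin{equation}\label{eq:W1}
W_1(t)\le H(t)\qquad\text{for all }t\ge2cx .
\end{equation}
The path $P_y$ ends at time $F$. Since $r\le y-\sqrt2x$, the walk $R$ begins at time $F+r\le2y+x=cy-\Delta$. So $V\setminus P_y$ contributes at most $W(t+\Delta)$ to $W_1(t)$. For $t\ge F$ nothing else contributes, and \eqref{eq:W1} follows from \eqref{eq:G1}.

Suppose that $2cx\le t<F$. Then $cx<y$, so $y-r=\sqrt2x$. The part of $P_y$ after a vertex $v$ has length at least $r-d(s,v)$. Hence $v$ is visited by time
\[
cx+y-r+d(s,v)=(2c-1)x+d(s,v).
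\]
If $v$ is still unvisited at a time $\tau\ge2cx$, then $d(s,v)>\tau-(2c-1)x\ge\tau/\alpha$. Every path of length at most $\tau/\alpha$ misses all such vertices, so there are at most $u(\tau/\alpha)$ of them. The vertices of $P_y$ therefore contribute at most
\[
\int_t^Fu(\tau/\alpha)\,d\tau=H(t)-H(F).
\]
It remains to show that $W(t+\Delta)\le H(F)$. We have
\[
t+\Delta\le F+\Delta=\sqrt2(x+y)\le2y,\qquad F-t-\Delta\le(1-1/c)y-(c-1)x\le(2-\sqrt2)y .
\]
So \eqref{eq:lip} and \eqref{eq:G2} give
\[
W(t+\Delta)\le W(2y)+u(y)(2y-t-\Delta)\le H(2y)+u(y)(2y-F)\le H(F).
\]
The last step uses $F\le2y$ and $u(\tau/\alpha)\ge u(y)$ for $\tau\le2y$. This proves \eqref{eq:W1}.

\smallskip
\emph{Step 2: choosing the next level.}
If $x=0$, then \eqref{eq:W1} shows that $0$ is good. Otherwise rescale the metric so that $x=1$. On each interval where $u$ is constant, the ratio $u(z)/(1-z^2)$ is non-decreasing. Its minimum $\mu$ over $z\in[0,1)$ is therefore attained at a level $b<1<y$, and
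\[
u(b)=\mu(1-b^2),\qquad u(z)\ge\mu(1-z^2)\quad\text{for }0\le z\le1 .
\]
We show that $b$ is good. Start $R_1$ at time $cb$, and let $W_0$ be the tardiness of $V\setminus P_b$. Then $W_0(t)\le W_1(t+c(1-b))$. By \eqref{eq:W1}, this gives $W_0(t)\le H(t)$ for $t\ge c(1+b)$, and also $W_0(c(1+b))\le H(2c)$.

For $t=2cz$ with $0\le z\le(1+b)/2$, inequality \eqref{eq:lip} now yields
\begin{align*}
\frac{H(t)-W_0(t)}{2c}&\ge\int_z^1u(\xi)\,d\xi-u(b)\Bigl(\frac{1+b}2-z\Bigr)\\
&=\Bigl(\int_b^1u(\xi)\,d\xi-u(b)\frac{1-b}2\Bigr)+\int_z^b\bigl(u(\xi)-u(b)\bigr)\,d\xi\\
&\ge\frac{\mu(1-b)^3}6+\int_z^b\bigl(u(\xi)-u(b)\bigr)\,d\xi .
\end{align*}
The last integral is oriented, and it is nonnegative on either side of $b$ because $u$ is non-increasing. This proves \eqref{eq:G1} for $b$.

For \eqref{eq:G2} take $t=2b$, so that $z=b/c$. The last integral is then at least $\mu\int_{b/c}^b(b^2-\xi^2)\,d\xi=2\mu b^3/(3c)$. Using $c/3\ge4/5$ and $2-\sqrt2\le3/5$, we obtain
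\begin{align*}
H(2b)-W_0(2b)-(2-\sqrt2)\,b\,u(b)&\ge\mu\Bigl(\frac45(1-b)^3+\frac43b^3-\frac35b(1-b^2)\Bigr)\\
&=\frac\mu{15}\bigl(17b^3+36b^2-45b+12\bigr).
\end{align*}
Since $4b^3-3b+1=(2b-1)^2(b+1)\ge0$, this is at least $\frac\mu{60}(144b^2-129b+31)$. The quadratic is positive because $129^2<4\cdot144\cdot31$. Hence $b$ is good.
\end{proof}

\subsection{Inapproximability.}\label{sec:lower}

The next bound is unconditional, since it rules out the existence of a good route.

\lowerbound*

\begin{proof}
We have $16/27.7>0.76^2$ and $2/34.7>0.24^2$. By continuity there is a rational $b>1$ such that $\beta=35.7\,b^2$ satisfies
\[
\sqrt{\frac{16}{\beta-8}}+\sqrt{\frac2{\beta-1}}=1+\eta\qquad\text{with }\eta>0 .
\]
Choose integers $K>1/(2\eta)$, then $N$ with $b^N>\beta^{2K}$, and then $M>1$ with $56\,b^N/(M-1)\le10(b-1)$. Put $s$ at $0$. For $j=0,\dots,N$, place $k_j=M^{N-j}$ vertices at each of the two points $-b^j$ and $8b^j$, and say that these points and vertices have \emph{index} $j$. Suppose that a $3.57$-approximate route exists. We view its traveler as moving along the line at unit speed.

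\smallskip
\emph{Norms impose deadlines.}
The sum of the $k_j$ largest absolute values of the coordinates is a symmetric norm. Consider the walk
\[
0\to-b^j\to8b^j\to-b^N\to8b^N .
\]
It visits all vertices of index at most $j$ by time $10b^j$. The other vertices number at most $2k_j/(M-1)$, and it visits them by time $28b^N$. So the optimum for this norm is at most
\[
k_j\Bigl(10b^j+\frac{56\,b^N}{M-1}\Bigr)\le10\,b^{j+1}k_j .
\]
Each point of index $j$ carries $k_j$ vertices. Our traveler must therefore reach both points of index $j$ by time $35.7\,b^{j+1}$.

\smallskip
\emph{Deadlines force a zigzag.}
List the first arrivals at the $2(N+1)$ points in chronological order. Split the list into maximal blocks of arrivals on the same side of $0$, so that the blocks alternate between the sides. Let $d_i$ be the largest distance from $0$ in block $i$. Put $S_i=d_1+\dots+d_i$ and $S_0=0$. Let $c_i=8$ if block $i$ is on the positive side, and $c_i=1$ otherwise.

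Suppose that $d_i<b^N$, and write $d_i=c_ib^j$. Then $j<N$, so blocks $i+1$ and $i+2$ exist. Block $i+2$ begins with the point of index $j+1$ on the side of block $i$. The traveler gets there no earlier than time $2S_{i+1}+d_i$, and must get there by time $35.7\,b^{j+2}=\beta d_i/c_i$. Hence
\begin{equation}\label{eq:zigzag}
d_i\ge A_iS_{i+1},\qquad\text{where }A_i=\frac{2c_i}{\beta-c_i}.
\end{equation}
In particular $S_{i+1}\le\beta S_i$. Also $S_1\le\beta$, because block $1$ ends before the first arrival on the other side, which occurs by time $35.7\,b$. By induction, $d_i\le S_i\le\beta^i<b^N$ for $i=1,\dots,2K$, and so \eqref{eq:zigzag} holds for all these $i$.

\smallskip
\emph{The zigzag cannot last.}
Let $q_i=S_i/S_{i+1}\in[0,1]$. Then \eqref{eq:zigzag} says that $A_i\le q_i(1-q_{i-1})$. By the inequality of arithmetic and geometric means,
\[
\sqrt{A_i}\le\tfrac12(1+q_i-q_{i-1}).
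\]
The numbers $A_i$ alternate between $16/(\beta-8)$ and $2/(\beta-1)$. Summing over $i=1,\dots,2K$ gives $K(1+\eta)\le K+1/2$, which contradicts the choice of $K$.
\end{proof}

\section*{Discussion and Open Problems}

Let $\alpha^*$ be the infimum of the ratios that are attainable on every instance. We have proved that
\[
3.57\le\alpha^*\le2+2\sqrt2 ,
\]
and that the ratio $6.28$ is attainable in polynomial time. We have not determined $\alpha^*$, and we do not claim that any of these bounds is tight. The following questions seem the most natural.

\begin{itemize}
\item What is $\alpha^*$? In particular, is it at most $4$, the ratio that doubling would give if returning to the origin were free? The exact value is unknown even on the line.
\item The ratio in Theorem~\ref{thm:reduction} is always larger than $4\rho$, and hence larger than $6$. Can a polynomial-time algorithm go below $6$?
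\item The running time of Algorithm~\ref{alg:main} is a polynomial of very large degree, because of Lemmas~\ref{lem:li} and~\ref{lem:detour}. Can a comparable ratio be reached by a practical algorithm?
\end{itemize}

\end{document}
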